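\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\eee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Extended Convergence of the\\ Extremal Process of Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bovier and Hartung \cite{BH} marked each extremal particle of branching Brownian motion with a point of $\R_+$ that records its place in the genealogical tree. They proved that the marked process converges to a decorated Cox process with intensity $Z(dv)\times C\eee^{-\sqrt2x}dx$, where $Z(dv)$ is a non-atomic random measure. We give a short proof of the full result, under the same hypotheses. It starts from the convergence of the unmarked process and of the two critical martingales. It needs no path localisation, no thinning, no information on the genealogy of extremal particles, and no tail estimate for the derivative martingale.
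\end{abstract}

\noindent\emph{MSC:} Primary 60J80, 60G70; secondary 60G57.\\
\emph{Keywords:} branching Brownian motion, extremal process, Cox process, derivative martingale.

\section{Introduction}

Seen from the typical position of its maximum, branching Brownian motion (BBM) converges to a Cox process whose atoms carry independent clusters. This is the theorem of Arguin, Bovier and Kistler \cite{ABK_E} and of A\"\i d\'ekon, Berestycki, Brunet and Shi \cite{ABBS}. Madaule \cite{Madaule} proved its counterpart for branching random walks. These results give the heights of the extremal particles, but do not say where in the tree they sit. Prompted by the work of Biskup and Louidor \cite{BL} on the Gaussian free field, Bovier and Hartung \cite{BH} introduced an embedding $\g$ of the tree into $\R_+$ and obtained the joint limit of locations and heights.

Their proof rebuilds the limit with the locations attached. It controls $\g$ on extremal particles by the path localisation of \cite{ABK_G}, the many-to-one lemma, and Brownian bridge and anti-concentration estimates. It then treats the cluster maxima by the thinning of \cite{ABK_P}, and restores the clusters by results of \cite{ABK_G,ABBS}. Thinning is also the method of the recent work of Ren, Song and Yang \cite{RSY}, who use a different mark.

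The work closest to ours is that of Mallein \cite{Mallein}. For branching random walks marked by their Ulam--Harris labels, he observed that the marked limit follows by applying the unmarked theorem to the subtrees rooted at a fixed time. We borrow this idea, which in turn recalls the conditioning of Lalley and Sellke \cite{LS}. Mallein starts from the joint convergence of the extremal process and the derivative martingale, and builds the intensity on a compactification of the tree. Like Barral et al.\ \cite{BKNSW}, he excludes atoms by means of the sharp tail bound $\P(Z>x)=O(1/x)$ for the limit $Z$ of the derivative martingale. To reach the theorem of \cite{BH} along these lines, one would still have to control $\g$ and to show that it creates no atoms.

The purpose of this note is to give a direct proof that needs none of these tools. It rests on three elementary observations.
\begin{enumerate}
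\item The embedding converges uniformly over \emph{all} particles (Lemma \ref{lem.uniform}). This is a property of the Galton--Watson tree alone, so there is no need to know which particles are extremal.
\item The largest contribution to $Z$ of a subtree rooted at time $r$ tends to zero, simply because $\E[\eee^{-\lambda Z}\mid\FF_r]\to\eee^{-\lambda Z}$ for $\lambda=1,2$ (Lemma \ref{lem.mass}). This replaces the tail bound.
\item The first branching time rescales the whole embedding. Hence $Z(dv)$ has no fixed atom, and distinct subtrees cannot share an atom. This replaces the anti-concentration estimates.
\end{enumerate}

The model is that of \cite{BH}. A particle starts at the origin and moves as a standard Brownian motion. After an exponential time of mean one it is replaced by $k\ge1$ children with probability $p_k$, and the children independently repeat this behaviour. We assume that $\sum_kkp_k=2$ and $K\equiv\sum_kk(k-1)p_k<\infty$. The $k$ children are given the \emph{ranks} $0,\dots,k-1$ at birth. The positions at time $t$ are $x_1(t),\dots,x_{n(t)}(t)$, where $n(t)$ is right-continuous. By the standard moment formulas \cite{AN},
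\begin{equation}\label{moments}
\E\, n(t)=\eee^t,\qquad \E\, n(t)^2=\eee^t+K(\eee^{2t}-\eee^t).
\end{equation}
Let $\FF_r$ be generated by the ranked tree and the motion up to time $r$. Given $\FF_r$, the descendants of the particles $i\le n(r)$, seen from $(r,x_i(r))$, form independent copies of the whole process. This is the \emph{branching property}. It holds for fixed $r$ and at the first branching time. Quantities belonging to the $i$-th copy carry a superscript $(i)$.

Section 2 recalls the embedding. Section 3 states the result and the two facts that we quote. Sections 4 and 5 each contain one lemma, and Section 6 completes the proof.

\section{The embedding}

Let $t_1<t_2<\dots$ be the branching times of the whole tree. Following \cite{BH}, a particle $k\le n(t)$ is labelled by a sequence $u^k(t)$. If an ancestor of $k$ branches at time $t_j\le t$, then $u^k_j(t)$ is the rank of the child through which the ancestral line of $k$ continues. Otherwise $u_j^k(t)=0$. The \emph{location} of the particle is
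\begin{equation}\label{gamma}
\g_k(t)\equiv\g(u^k(t))\equiv\sum_{j:\,t_j\le t}u^k_j(t)\,\eee^{-t_j}\in\R_+=[0,\infty).
\end{equation}
For $r\le t$, let $\g_k(r,t)$ be the same sum restricted to $t_j\le r$. This is the location of the ancestor of $k$ at time $r$, and $\g_k(r,t)\le\g_k(t)$. If this ancestor is $i$, and $k$ is the $\ell$-th particle of the $i$-th copy, then
\begin{equation}\label{split}
x_k(t)=x_i(r)+x^{(i)}_\ell(t-r),\qquad
\g_k(t)=\g_i(r)+\eee^{-r}\g^{(i)}_\ell(t-r).
\end{equation}

\section{The extended convergence result}

Set $m(t)=\sqrt2t-\frac3{2\sqrt2}\ln t$ and $w_k(t)=\eee^{\sqrt2(x_k(t)-\sqrt2t)}$. The McKean martingale, the derivative martingale and the extremal process are
\begin{equation}
Y_t=\sum_{k\le n(t)}w_k(t),\qquad
Z_t=\sum_{k\le n(t)}\bigl(\sqrt2t-x_k(t)\bigr)w_k(t),\qquad
\EE_t=\sum_{k\le n(t)}\delta_{x_k(t)-m(t)}.
\end{equation}
Point processes are locally finite, and their convergence in law refers to the vague topology. We write $\la\mu,f\ra=\int f\,d\mu$, and $C_c^+$ for the non-negative continuous functions with compact support. We quote two results.

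\begin{itemize}
\item[(A)] (\cite{LS}; for general offspring laws, \cite[Theorems 1 and 3]{Kyp}.) Almost surely, $Y_t\to0$ and $Z_t\to Z\in(0,\infty)$ as $t\uparrow\infty$.

\item[(B)] (\cite[Theorem 2.1]{ABK_E}; see also \cite{ABBS}.) As $t\uparrow\infty$, $\EE_t$ converges in law to the point process $\EE=\sum_{i,j}\delta_{\eta_i+\Delta^{(i)}_j}$. The $\eta_i$ are the atoms of a Cox process with intensity $CZ\eee^{-\sqrt2x}dx$, for a constant $C>0$. The $\Delta^{(i)}$ are i.i.d.\ copies of a point process $\Delta=\sum_j\delta_{\Delta_j}$, independent of $Z$ and of the $\eta_i$. The law of $\Delta$ is the limiting law of $\sum_k\delta_{x_k(t)-\max_\ell x_\ell(t)}$ given $\max_\ell x_\ell(t)\ge\sqrt2t$.
\end{itemize}

Neither statement involves the locations. Both are starting points of \cite{BH} as well, where a refinement of (B) is used. Throughout, $C$ is the constant in the intensity in (B).

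\begin{theorem}[{\cite[Theorem 3.1]{BH}}]\label{thm}
As $t\uparrow\infty$,
\begin{equation}
\wt\EE_t\equiv\sum_{k\le n(t)}\delta_{(\g_k(t),\,x_k(t)-m(t))}
\ \longrightarrow\
\wt\EE\equiv\sum_{i,j}\delta_{(q_i,\,\eta_i+\Delta^{(i)}_j)}
\end{equation}
in law on $\R_+\times\R$. Here the $(q_i,\eta_i)$ form a Cox process with intensity $Z(dv)\times C\eee^{-\sqrt2x}dx$, the measure $Z(dv)$ is given by Proposition \ref{prop.Z}, and the $\Delta^{(i)}$ are i.i.d.\ copies of $\Delta$, independent of everything else.
\end{theorem}

To define the measure, restrict the derivative martingale according to the location at time $r$:
\begin{equation}
Z(v,r,t)=\sum_{k\le n(t)}\bigl(\sqrt2t-x_k(t)\bigr)w_k(t)\,\ind_{\g_k(r,t)\le v},
\qquad v\in\R,\ 0\le r<t.
\end{equation}
This vanishes for $v<0$.

\begin{proposition}[{\cite[Proposition 3.2]{BH}}]\label{prop.Z}
Almost surely, the limit
\begin{equation}
Z(v)\equiv\lim_{r\uparrow\infty}\lim_{t\uparrow\infty}Z(v,r,t)
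\end{equation}
exists for all $v$, is non-decreasing in $v$, and satisfies $0\le Z(v)\le Z$. It is the distribution function of a non-atomic measure $Z(dv)$ on $\R_+$ with total mass $Z$.
\end{proposition}

\begin{remark}
As $Z(dv)$ has no atoms, the $q_i$ are almost surely distinct. The first coordinate therefore separates the clusters.
\end{remark}

We prove both statements below, without using any result of \cite{BH}.

\section{A property of the embedding}

We need only one estimate on $\g$. It bounds the largest distance by which any location moves after time $r$,
\begin{equation}
\varepsilon_r\equiv\sup_{t\ge r}\,\max_{k\le n(t)}\bigl(\g_k(t)-\g_k(r,t)\bigr).
\end{equation}

\begin{lemma}\label{lem.uniform}
There is a constant $c<\infty$ such that $\E\,\varepsilon_r\le c\,\eee^{-r/2}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
For $i\le n(s)$, let $N_i(s)$ be the number of descendants of $i$ at time $s+1$. A branching into $l$ children raises the population by $l-1\ge0$, and no child has rank above $l-1$. So, along any line of descent from $i$, the ranks collected during $(s,s+1]$ add up to at most $N_i(s)$. Their weights in \eqref{gamma} are at most $\eee^{-s}$. Hence
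\begin{equation}\label{blocks}
\varepsilon_r\le\sum_{s\in\{r,r+1,\dots\}}\eee^{-s}\max_{i\le n(s)}N_i(s).
\end{equation}
By Jensen's inequality, the branching property and \eqref{moments},
\begin{equation}
\E\max_{i\le n(s)}N_i(s)\le\Bigl(\E\sum_{i\le n(s)}N_i(s)^2\Bigr)^{1/2}
=\eee^{s/2}\bigl(\E\,n(1)^2\bigr)^{1/2}.
\end{equation}
Insert this into \eqref{blocks} and sum the geometric series.
\end{proof}

\section{The masses of subtrees}

We split the derivative martingale at time $r$, as in \cite{LS,BH}. By \eqref{split} and (A), the contribution to $Z_t$ of the descendants of a particle $i\le n(r)$ is
\begin{equation}\label{mass}
w_i(r)\Bigl(Z^{(i)}_{t-r}+\bigl(\sqrt2r-x_i(r)\bigr)Y^{(i)}_{t-r}\Bigr)
\ \xrightarrow[t\uparrow\infty]{}\ w_i(r)Z^{(i)}\equiv\mu_i(r)>0.
\end{equation}
Almost surely this holds for all rational $r$, and hence for all $r$, since every particle is alive at some rational time. We call $\mu_i(r)$ the \emph{mass} of $i$. By construction, the mass of a particle is the sum of the masses of its descendants at any later time. Moreover,
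\begin{equation}\label{Zvr}
Z=\sum_{i\le n(r)}\mu_i(r),\qquad
Z(v,r)\equiv\lim_{t\uparrow\infty}Z(v,r,t)=\sum_{i\le n(r)}\mu_i(r)\,\ind_{\g_i(r)\le v}.
\end{equation}
Thus $Z(\cdot,r)$ is the distribution function of $Z(dv,r)\equiv\sum_i\mu_i(r)\delta_{\g_i(r)}$.

The next lemma is used only to exclude atoms. It is an instance of a classical principle: if a sum of independent, individually negligible terms concentrates at a point, then its largest term is negligible too.

\begin{lemma}\label{lem.mass}
Almost surely, $M_r\equiv\max_{i\le n(r)}\mu_i(r)$ decreases to zero as $r\uparrow\infty$.
\end{lemma}

\begin{proof}
Write $\E_r$ and $\Var_r$ for the mean and variance given $\FF_r$, and let $r\uparrow\infty$ along the integers. Given $\FF_r$, the variables $\xi_i=\eee^{-\mu_i(r)}$ are independent, take values in $(0,1]$, and have product $\eee^{-Z}$. Therefore
\begin{equation}\label{variance}
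1+\sum_i\Var_r\xi_i\le\prod_i\Bigl(1+\frac{\Var_r\xi_i}{(\E_r\xi_i)^2}\Bigr)
=\frac{\E_r\,\eee^{-2Z}}{(\E_r\,\eee^{-Z})^2}.
\end{equation}
Since $Z$ is finite and $\FF_\infty$-measurable, the right-hand side tends to $1$ almost surely, by martingale convergence. So $\sum_i\Var_r\xi_i\to0$.

Let $L(y)=\E\,\eee^{-yZ}$. Then $\E_r\xi_i=L(w_i(r))\ge L(Y_r)$, and $L(Y_r)\to1$ by (A). Now
\begin{equation}
1-\eee^{-M_r}=\max_i\,(1-\xi_i)\le1-L(Y_r)+\Bigl(\sum_i(\xi_i-\E_r\xi_i)^2\Bigr)^{1/2}.
\end{equation}
By Jensen's inequality, it follows that, almost surely,
\begin{equation}
\E_r\bigl[1-\eee^{-M_r}\bigr]\le1-L(Y_r)+\Bigl(\sum_i\Var_r\xi_i\Bigr)^{1/2}\longrightarrow0.
\end{equation}
Bounded convergence gives $\E[1-\eee^{-M_r}]\to0$. As $M_r$ is non-increasing, the lemma follows.
\end{proof}

\section{Extended convergence with frozen locations}

We first replace the location of each particle by that of its ancestor at time $r$. Set
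\begin{equation}
\wt\EE_{r,t}\equiv\sum_{k\le n(t)}\delta_{(\g_k(r,t),\,x_k(t)-m(t))}.
\end{equation}

\begin{proposition}\label{prop.frozen}
For every $\phi\in C_c^+(\R_+\times\R)$,
\begin{equation}
\lim_{r\uparrow\infty}\lim_{t\uparrow\infty}\E\,\eee^{-\la\wt\EE_{r,t},\phi\ra}=\E\,\eee^{-\la\wt\EE,\phi\ra}.
\end{equation}
\end{proposition}

The right-hand side involves $Z(dv)$, so we construct this measure first. The monotonicity in $r$ that gives its existence was already used in \cite{BH}.

\begin{proof}[Proof of Proposition \ref{prop.Z}]
\emph{Existence.} As $r$ grows, the mass of each particle is shared among descendants whose locations are at least as large as its own. By \eqref{Zvr}, $Z(v,r)$ is thus non-increasing in $r$, and $Z(v)=\inf_rZ(v,r)\in[0,Z]$ exists for all $v$. An infimum of non-decreasing right-continuous functions is again non-decreasing and right-continuous. All locations lie in $[0,\varepsilon_0]$, and $\varepsilon_0<\infty$ a.s.\ by Lemma \ref{lem.uniform}. So $Z(v)=0$ for $v<0$ and $Z(v)=Z$ for $v\ge\varepsilon_0$. Hence $Z(v)$ is the distribution function of a measure $Z(dv)$ on $\R_+$ of mass $Z$. Since the distribution functions converge and the total masses agree,
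\begin{equation}\label{weak}
Z(dv,r)\to Z(dv)\quad\text{weakly, almost surely, as }r\uparrow\infty.
\end{equation}
For $s>r$, \eqref{split} gives $Z(v,s)=\sum_{i\le n(r)}w_i(r)Z^{(i)}\bigl(\eee^r(v-\g_i(r)),s-r\bigr)$. Letting $s\uparrow\infty$, we obtain
\begin{equation}\label{selfsim}
Z(v)=\sum_{i\le n(r)}w_i(r)\,Z^{(i)}\bigl(\eee^r(v-\g_i(r))\bigr),\qquad v\in\R.
\end{equation}
This holds almost surely for fixed $r$, and likewise for $r=t_1$.

\emph{No fixed atoms.} We claim that $Z(\{a\})=0$ a.s.\ for each fixed $a\ge0$. At any time exactly one particle has location $0$, namely the one whose ranks are all zero. Thus $Z(\{0\})\le Z(0,r)\le M_r$, and Lemma \ref{lem.mass} settles the case $a=0$.

For $a>0$, take $r=t_1$ in \eqref{selfsim}, and number the children so that $\g_i(t_1)=(i-1)\eee^{-t_1}$. If $a$ is an atom of $Z(dv)$, then $a\eee^{t_1}$ belongs to the countable set
\begin{equation}
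S=\bigl\{i-1+b:\ i\le n(t_1),\ b\text{ is an atom of }Z^{(i)}(dv)\bigr\}.
\end{equation}
This set depends only on the number of children and on the copies that they start, so it is independent of $t_1$. Since $a\eee^{t_1}$ has a density, $\P(a\eee^{t_1}\in S)=0$.

\emph{No atoms.} Fix an integer $r$. Given $\FF_r$, \eqref{selfsim} expresses $Z(dv)$ as a finite sum of independent measures with total masses $\mu_i(r)$. By the previous step, none of them has a fixed atom. If we also condition on one of these measures, then each of the others almost surely gives no mass to its countably many atoms. So no two of them share an atom, and every atom of $Z(dv)$ has mass at most $M_r$. Let $r\uparrow\infty$ and apply Lemma \ref{lem.mass}.
\end{proof}

Since $Z(dv)$ has mass $Z$, the projection of $\wt\EE$ on the second coordinate has the law of $\EE$. In particular, $\wt\EE$ is locally finite.

\begin{proof}[Proof of Proposition \ref{prop.frozen}]
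For $f\in C_c^+(\R)$, set
\begin{equation}\label{Lambda}
\Lambda(f)=\int_\R\E\Bigl[1-\eee^{-\sum_jf(x+\Delta_j)}\Bigr]C\eee^{-\sqrt2x}dx,
\end{equation}
and let $\psi(v)=\Lambda(\phi(v,\cdot))$. The Laplace formula for marked Poisson processes gives
\begin{equation}\label{laplace}
\E\,\eee^{-\la\EE,f\ra}=\E\,\eee^{-Z\Lambda(f)},\qquad
\E\,\eee^{-\la\wt\EE,\phi\ra}=\E\,\eee^{-\int\psi(v)Z(dv)}.
\end{equation}
As $\la\EE,f\ra<\infty$ and $Z>0$, the first identity forces $\Lambda(f)<\infty$. All the functions $\phi(v,\cdot)$ lie below a single element of $C_c^+(\R)$. Hence $\psi$ is bounded and, by dominated convergence, continuous.

A change of variables in \eqref{Lambda} shows that $\Lambda(f(a+\cdot))=\eee^{\sqrt2a}\Lambda(f)$. So (B) implies that, for real numbers $a_t\to a$,
\begin{equation}\label{shift}
\lim_{t\uparrow\infty}\E\,\eee^{-\la\EE_t,f(a_t+\cdot)\ra}=\E\exp\bigl(-\eee^{\sqrt2a}Z\Lambda(f)\bigr).
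\end{equation}
Here $a_t$ may be replaced by $a$ because $|f(a_t+\cdot)-f(a+\cdot)|\le o(1)\,h$ for a fixed $h\in C_c^+(\R)$, and $\la\EE_t,h\ra$ converges in law.

Now fix $r$. By \eqref{split},
\begin{equation}
\la\wt\EE_{r,t},\phi\ra=\sum_{i\le n(r)}\bigl\la\EE^{(i)}_{t-r},\,\phi(\g_i(r),a_{i,t}+\cdot)\bigr\ra,
\qquad a_{i,t}=x_i(r)+m(t-r)-m(t).
\end{equation}
Given $\FF_r$, the finitely many summands are independent, and $a_{i,t}\to x_i(r)-\sqrt2r$. Applying \eqref{shift} to each of them, we get
\begin{equation}\label{conditional}
\lim_{t\uparrow\infty}\E\bigl[\eee^{-\la\wt\EE_{r,t},\phi\ra}\bigm|\FF_r\bigr]
=\prod_{i\le n(r)}\E\bigl[\eee^{-w_i(r)Z^{(i)}\psi(\g_i(r))}\bigm|\FF_r\bigr]
=\E\bigl[\eee^{-\int\psi(v)Z(dv,r)}\bigm|\FF_r\bigr].
\end{equation}
Take expectations and then let $r\uparrow\infty$. The claim follows from \eqref{weak}, \eqref{laplace} and bounded convergence.
\end{proof}

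It remains to unfreeze the locations, which Lemma \ref{lem.uniform} does for all particles at once.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\phi\in C_c^+(\R_+\times\R)$ have modulus of continuity $\rho$. Choose $g\in C_c^+(\R)$ equal to $1$ on the projection of the support of $\phi$ on the second coordinate. Then $|\phi(v,x)-\phi(v',x)|\le\rho(|v-v'|)\,g(x)$, so that, for all $t>r$,
\begin{equation}
\bigl|\la\wt\EE_t,\phi\ra-\la\wt\EE_{r,t},\phi\ra\bigr|\le\rho(\varepsilon_r)\,\la\EE_t,g\ra.
\end{equation}
For $a,b\ge0$ we have $|\eee^{-a}-\eee^{-b}|\le1-\eee^{-|a-b|}$. Together with (B), this gives, for every $\delta>0$,
\begin{equation}
\limsup_{t\uparrow\infty}\Bigl|\E\,\eee^{-\la\wt\EE_t,\phi\ra}-\E\,\eee^{-\la\wt\EE_{r,t},\phi\ra}\Bigr|
\le\P\bigl(\rho(\varepsilon_r)>\delta\bigr)+\E\bigl[1-\eee^{-\delta\la\EE,g\ra}\bigr].
\end{equation}
The first term on the right vanishes as $r\uparrow\infty$, by Lemma \ref{lem.uniform}. The second does not depend on $r$ and vanishes as $\delta\downarrow0$. By Proposition \ref{prop.frozen}, we conclude that
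\begin{equation}
\lim_{t\uparrow\infty}\E\,\eee^{-\la\wt\EE_t,\phi\ra}=\E\,\eee^{-\la\wt\EE,\phi\ra}.
\end{equation}
Convergence of the Laplace functionals on $C_c^+$ is equivalent to convergence in law \cite[Theorem 16.16]{Kal}, so the theorem is proved.
\end{proof}

\end{document}
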